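# Pleijel's theorem with a smaller constant, on rough domains and on collapsed RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lower the constant in Pleijel's nodal domain theorem in dimension two from $4/j_0^2=0.69166\ldots$ to $0.6881$. The best explicit improvement we know of, due to Bourgain, is about $3\cdot10^{-9}$. The proof combines an asymptotically sharp honeycomb inequality for inner radii with a Faber–Krahn inequality whose remainder involves the inner radius. We then transfer the Euclidean bound to RCD spaces, which lowers the constant of De Ponti, Farinelli and Violo in every dimension. The transfer also applies to collapsed spaces and to Neumann problems on arbitrary bounded open sets, provided Weyl's law holds.

## 1. Introduction

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of a Laplacian, and let $\mathcal N(\lambda)=\#\{k:\lambda_k\le\lambda\}$. Let $M(k)$ be the largest number of nodal domains of an eigenfunction with eigenvalue $\lambda_k$. Write $\omega_n$ for the volume of the unit ball of $\mathbb R^n$ and $j_\alpha$ for the first positive zero of $J_\alpha$. Set
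$$c_n=\frac{\omega_n}{(2\pi)^n},\qquad \gamma_n=\frac{(2\pi)^n}{\omega_n^2\,j_{n/2-1}^{\,n}} .$$
Then $\gamma_n<1$ for $n\ge2$, and $\gamma_2=4/j_0^2=0.691660\ldots$

### Known results

Pleijel [Pl] and Bérard–Meyer [BM] proved $\limsup M(k)/k\le\gamma_n$ in the smooth setting. Polterovich [Po] and Léna [Le] treated Neumann conditions on regular domains.

De Ponti, Farinelli and Violo [DFV] proved the same bound in non-collapsed RCD spaces. Their theorem covers Dirichlet conditions on bounded open sets and Neumann conditions on uniform domains. (The Bessel index printed there as $(N-2)/N$ should read $(N-2)/2$.) They leave the collapsed case open. Frank and Helffer [FH] recently obtained the constant $\gamma_n$ for weakly degenerate elliptic operators.

The constant $\gamma_n$ is not optimal. For planar Dirichlet problems, Bourgain [Bo] lowered $\gamma_2$ by about $3\cdot10^{-9}$, and we know of no larger explicit gain. Steinerberger [St] and Donnelly [Do] also proved strict improvements. Hassannezhad–Sher [HS] and Gittins–Hassannezhad–Léna–Sher [GHLS] obtained $\gamma_n-\varepsilon(n)$, with unspecified $\varepsilon(n)>0$, for Robin problems on $C^{1,1}$ and Lipschitz domains respectively. The conjectured optimal planar constant is $2/\pi$ [Po].

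### Setting

Let $(X,\mathsf d,\mathfrak m)$ be an $\mathrm{RCD}(K,N)$ space with $N<\infty$ and full support. By [BS] and [AHT] there is an integer $n$, the *essential dimension*, such that for $\mathfrak m$-a.e. $x$, as $r\to0$,
$$\Big(X,\frac{\mathsf d}r,\frac{\mathfrak m}{\mathfrak m(B_r(x))},x\Big)\to\Big(\mathbb R^n,|\cdot|,\frac{\mathcal L^n}{\omega_n},0\Big),\qquad \frac{\mathfrak m(B_r(x))}{\omega_nr^n}\to\vartheta(x)\in(0,\infty).\tag{1}$$
The first limit is in the pointed measured Gromov–Hausdorff sense.

For a nonempty bounded open set $\Omega\subset X$ put
$$V(\Omega)=\int_\Omega\vartheta^{-1}\,d\mathfrak m\in(0,\infty].$$
In the non-collapsed case $\mathfrak m=\mathcal H^N$, one has $n=N$ and $V(\Omega)=\mathcal H^n(\Omega)$.

Sobolev spaces are as in [DFV]. The Dirichlet and Neumann Laplacians correspond to the form $\mathcal E(f)=\int_\Omega|\nabla f|^2\,d\mathfrak m$ on $H=W^{1,2}_0(\Omega)$ and $H=W^{1,2}(\Omega)$ respectively. We always assume that $H\hookrightarrow L^2(\Omega)$ is compact. This is automatic in the Dirichlet case and for uniform domains.

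A **$\lambda$-packing** is a finite family of nonzero, nonnegative functions $f_i\in H$ such that
$$f_if_l=0\ \text{ a.e. for } i\ne l,\qquad \mathcal E(f_i)\le\lambda\|f_i\|_2^2 .$$
Let $p(\lambda)$ be the largest size of a $\lambda$-packing. By locality of the gradient, the $f_i$ are orthogonal both in $L^2$ and for $\mathcal E$. Hence $p(\lambda)\le\mathcal N(\lambda)$. For Dirichlet conditions on an open set $U$ we write $p(U,\lambda)$ and $\mathcal N(U,\lambda)$. Define
$$\gamma_n^*=\sup\Big\{\frac{p(Q,\lambda)}{c_n|Q|\lambda^{n/2}}:\ Q\subset\mathbb R^n\text{ an open cube},\ \lambda>0\Big\}.$$

### New results

**Theorem A.** *For every $n\ge2$ we have $\gamma_n^*<\gamma_n$. Moreover,*
$$\gamma_2^*\le\frac{\gamma_2}{1.00525}<0.6881 .$$

**Theorem B.** *Let $n\ge2$. The bound*
$$\limsup_{k\to\infty}\frac{M(k)}k\le\gamma_n^*$$
*holds in each of the following cases.*

1. *$X$ is a non-collapsed $\mathrm{RCD}(K,n)$ space, with Dirichlet conditions on any bounded open set or Neumann conditions on any uniform domain.*
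2. *$X$ is any $\mathrm{RCD}(K,N)$ space of essential dimension $n$, and $\Omega$ is any bounded open set, with either boundary condition, for which Weyl's law $\mathcal N(\lambda)\sim c_nV(\Omega)\lambda^{n/2}$ holds with $V(\Omega)<\infty$.*
3. *$\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain, with a Robin condition whose coefficient is in $L^\infty(\partial\Omega)$.*

Case 1 has exactly the hypotheses of the main theorem of [DFV], and a strictly smaller constant. For $n=2$ the bound is new even for smooth planar domains, and the gain is about a million times that of [Bo].

Case 2 includes two classes not covered by [DFV]:

- compact, possibly collapsed, spaces $\Omega=X$ with $\mathfrak m(B_r(x))\ge cr^n$ for $r\le1$, where Weyl's law holds by [AHT];
- Neumann problems on bounded $C^{0,\alpha}$ domains of $\mathbb R^n$ with $\alpha>1-1/n$, which may have cusps, where Weyl's law holds by [NS].

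Theorem B follows from an estimate that assumes neither a Weyl law nor boundary regularity.

**Theorem C.** *Let $X$ have essential dimension $n\ge2$, and let $\Omega$ be bounded and open, with either boundary condition. Then $M(k)\le p(\lambda_k)$, and for every $\varepsilon>0$,*
$$\liminf_{\lambda\to\infty}\frac{\mathcal N((1+\varepsilon)\lambda)-p(\lambda)}{\lambda^{n/2}}\ge(1-\gamma_n^*)\,c_nV(\Omega).\tag{2}$$

**Limitations.** For $n\ge3$ our gain is not explicit, and the Euclidean argument for strictness is the known one. Hexagonal tilings show that $\gamma_2^*$ is at least about $0.676$, so packings alone cannot give $2/\pi$. We obtain no Pleijel bound for the collapsed spaces of [DHPW], where $\mathcal N(\lambda)/\lambda^{n/2}\to\infty$.

## 2. A honeycomb inequality for inner radii

In Sections 2–4, a *domain* is a bounded connected open subset of $\mathbb C$ with smooth boundary. Its *holes* are the bounded components of the complement of its closure.

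For $z\in D$, the *inner radius* $r(D,z)$ is defined by the expansion of the Green function,
$$g_D(\zeta,z)=\log\frac{r(D,z)}{|\zeta-z|}+O(|\zeta-z|).$$
Put $R(D)=\sup_z r(D,z)$. By the maximum principle, $R(D)$ is at least the inradius of $D$. If $f:\mathbb D\to D$ is a conformal bijection, then $r(D,f(z))=(1-|z|^2)|f'(z)|$.

For $0<\alpha<1$ let
$$h(\alpha)=2\sum_{k=3,5,7,\dots}(1-2^{1-k})\,\zeta(k)\,\frac{\alpha^k}k .$$
Rounding the first four terms down gives
$$h(1/3)>0.022260+0.001600+0.000129+0.000011=0.024.\tag{3}$$

**Proposition 1.** *Let $D_1,\dots,D_\nu$ be domains whose closures are disjoint and lie in an open square $Q$. Then*
$$\frac1\nu\sum_{i=1}^\nu\log\big(\pi R(D_i)^2\big)\le\log\frac{|Q|}\nu-h(1/3).$$

The constant is asymptotically attained by regular hexagons. The proof combines Solynin's reduced moduli of triangles [So] with the Voronoi cell method familiar from the work of L. Fejes Tóth. We include the computation for a triangle.

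**Lemma 2.** *Let $\tau$ be a triangle with apex $0$ and apex angle $\pi\alpha$. There is a harmonic function $G_\tau$ on $\tau$, vanishing on the base and with zero normal derivative on the two legs, such that near $0$*
$$G_\tau(z)=\log\frac{r_\tau}{|z|}+O(|z|),\qquad\nabla G_\tau(z)=-\frac z{|z|^2}+O(1).$$
*It has finite energy away from $0$, and*
$$\pi r_\tau^2\le\frac{2|\tau|}\alpha\,e^{-h(\alpha)}.\tag{4}$$

*Proof.* Let $\pi\beta_1,\pi\beta_2$ be the base angles. Up to a rigid motion,
$$\Phi(w)=C\int_w^\infty t^{\beta_1-1}(t-1)^{\beta_2-1}\,dt,\qquad C>0,$$
maps the upper half-plane onto $\tau$ and $[0,1]$ onto the base. At infinity, $\Phi(w)=(C/\alpha)w^{-\alpha}(1+O(1/w))$.

Let $g(w)=\log|4w|+O(1/|w|)$ be the Green function of the complement of $[0,1]$ with pole at infinity. Then $G_\tau=\alpha\,g\circ\Phi^{-1}$ has the stated properties, with $r_\tau=4^\alpha C/\alpha$.

The base has length $b=C\,\Gamma(\beta_1)\Gamma(\beta_2)/\Gamma(1-\alpha)$, and $|\tau|=b^2\sin\pi\beta_1\sin\pi\beta_2/(2\sin\pi\alpha)$. The reflection formula gives
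$$\frac{\alpha\pi r_\tau^2}{2|\tau|}=16^\alpha\,\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\cdot\frac{\Gamma(\alpha+\beta_1)}{\Gamma(\beta_1)}\cdot\frac{\Gamma(\alpha+\beta_2)}{\Gamma(\beta_2)} .$$
Since $(\log\Gamma)''$ is decreasing, $\log\Gamma(\alpha+t)-\log\Gamma(t)$ is concave in $t$. The right side is therefore largest when $\beta_1=\beta_2=(1-\alpha)/2$. By the duplication formula its value there is
$$\frac{\Gamma(1+\alpha)\,\Gamma(1-\alpha/2)^2}{\Gamma(1-\alpha)\,\Gamma(1+\alpha/2)^2}.$$
The Taylor series of $\log\Gamma(1+t)$ shows that this equals $e^{-h(\alpha)}$. ∎

*Proof of Proposition 1.* Choose any points $z_i\in D_i$ and put $r_i=r(D_i,z_i)$. Let $Z$ be the periodic extension of $\{z_1,\dots,z_\nu\}$ with period cell $Q$.

The Voronoi cells of $Z$ are convex polygons that tile the plane edge to edge, with at least three meeting at each vertex. By Euler's formula on the torus, the cells $V_1,\dots,V_\nu$ of $z_1,\dots,z_\nu$ have at most $6\nu$ sides in total.

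Divide each cell into triangles, with apex at its point of $Z$ and base one of its sides. Let $\mathcal T$ be the set of triangles in $V_1,\dots,V_\nu$, with apex angles $\pi\alpha_\tau$. Then
$$\#\mathcal T\le6\nu,\qquad\sum_{\mathcal T}\alpha_\tau=2\nu,\qquad\sum_{\mathcal T}|\tau|=|Q|.\tag{5}$$
Define a periodic function $\varrho$ by $\varrho=|\nabla G_\tau|$ on each triangle $\tau$.

Fix $i$. The mirror image $\tau'$ of a triangle $\tau\subset V_i$ in its base is a triangle of the neighbouring cell. Define a vector field $Y_i$ to be $\nabla G_\tau$ on each $\tau\subset V_i$, $-\nabla G_{\tau'}$ on each mirror image $\tau'$, and zero elsewhere. These triangles do not overlap, so $|Y_i|\le\varrho$.

The field $Y_i$ has no flux through the legs. Its fluxes through each base match, by odd reflection. Thus $Y_i$ is divergence free away from $Z$.

Let $g_i=g_{D_i}(\cdot,z_i)$, extended by zero, and let $D_i^\delta=D_i\setminus B_\delta(z_i)$. The function $g_i$ vanishes near every point of $Z\setminus\{z_i\}$. Integration by parts therefore gives, as $\delta\to0$,
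$$\int_{D_i^\delta}\nabla g_i\cdot Y_i=2\pi\log\frac{r_i}\delta+o(1),\qquad\int_{D_i^\delta}|\nabla g_i|^2=2\pi\log\frac{r_i}\delta+o(1).$$
Now $\varrho^2\ge|Y_i|^2\ge2\nabla g_i\cdot Y_i-|\nabla g_i|^2$. Using disjointness, periodicity and Green's formula on each triangle,
$$\sum_i2\pi\log\frac{r_i}\delta\le\int_{Q\setminus\bigcup_iB_\delta(z_i)}\varrho^2+o(1)=\sum_{\mathcal T}\pi\alpha_\tau\log\frac{r_\tau}\delta+o(1).$$
The terms in $\log\delta$ cancel by (5). By (4),
$$\frac1\nu\sum_i\log(\pi r_i^2)\le\sum_{\mathcal T}\frac{\alpha_\tau}{2\nu}\log\frac{2|\tau|}{\alpha_\tau}-\sum_{\mathcal T}\frac{\alpha_\tau}{2\nu}\,h(\alpha_\tau).$$

By Jensen's inequality, the first sum on the right is at most $\log(|Q|/\nu)$. Hölder's inequality and (5) give $\sum_{\mathcal T}\alpha_\tau^{k+1}\ge2\nu\,3^{-k}$. Since $h$ has nonnegative Taylor coefficients, the second sum is at least $h(1/3)$. Taking the supremum over the points $z_i$ finishes the proof. ∎

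## 3. An isoperimetric inequality with the inner radius

From now on $\kappa=7/25=0.28$.

We use Sz.-Nagy's inequality for inner parallel curves [SzN]. If a domain has perimeter $P$, inradius $r$ and $k$ holes, its inner parallel curve at distance $t$ has length at most $P+2\pi(k-1)t$ for a.e. $t\in(0,r)$. Integrating, its area $a$ satisfies
$$a\le rP+\pi(k-1)r^2.\tag{6}$$
For $k=0$ this is Bonnesen's inequality.

**Proposition 3.** *Let $E\subset\mathbb C$ be a bounded open set with smooth boundary, area $a$ and perimeter $P$, and let $b>0$. Suppose that every component $E'$ of $E$ satisfies $\pi R(E')^2\le b$, and that every hole of $E'$ has area at least $b$. Then*
$$\frac{P^2}{4\pi}\ge a\Big(1+\kappa\log_+\frac ab\Big).\tag{7}$$

*Proof.* Let $\psi(a)$ be the square root of the right side. Since $\kappa<1$, the ratio $\psi(a)/a$ is decreasing, so $\psi$ is subadditive. We may therefore assume that $E$ is connected. By the classical isoperimetric inequality we may also assume $a>b$.

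**Case 1: $E$ has no holes.** Put $R=R(E)$, $x=2\pi R/P$ and $W=4\pi a/P^2\le1$. It suffices to prove
$$\frac1W\ge1+\kappa\log\frac W{x^2}.\tag{8}$$

We refine Carleman's proof of the isoperimetric inequality [Ca]. Choose a conformal bijection $f:\mathbb D\to E$ with $f'(0)=R$. Write
$$g=(2\pi f'/P)^{1/2}=\sum_{m\ge0}g_mz^m,\qquad e_m=|g_m|^2,\qquad d_m=\sum_{l=0}^mg_lg_{m-l}.$$
The formulas for length and area give
$$\sum_me_m=1,\qquad e_0=x\le1,\qquad W=\sum_m\frac{|d_m|^2}{m+1}.$$
The function $(1-|z|^2)|g(z)|^2$ is maximal at $0$. The first and second order conditions there give $g_1=0$ and $e_2\le x/4$.

Hence the terms $m=0,1,2,3$ of $W$ are $x^2$, $0$, $\frac43xe_2$ and $xe_3$. For $m\ge4$ we have $d_m=2g_0g_m+\sum_{l=2}^{m-2}g_lg_{m-l}$. Since $2^2+(m-3)=m+1$, Cauchy–Schwarz gives
$$\frac{|d_m|^2}{m+1}\le xe_m+\sum_{l=2}^{m-2}e_le_{m-l}.$$
Summing, $W\le x^2+x(1-x)+(1-x)^2+xe_2/3$. Using $e_2\le x/4$ and $e_2\le1-x$ in turn, we obtain
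$$W\le w_1(x):=1-x+\tfrac{13}{12}x^2,\qquad W\le w_2(x):=1-\tfrac23x(1-x).$$
The inradius satisfies $r\le R\le P/2\pi$. So (6) gives $a\le RP-\pi R^2$, that is,
$$W\le w_0(x):=x(2-x).$$

Let $c=1/(2\kappa)=25/14$. Inequality (8) is equivalent to $\varphi(W)\le x$, where $\varphi(W)=\sqrt W\,e^{c(1-1/W)}$. On $(0,1]$ the function $\varphi$ is increasing. It is also convex there, because
$$W^4\varphi''/\varphi=c^2-cW-W^2/4>0 .$$
Inequality (8) holds at the following three points.

| $x$ | $W$ | $1/W-1$ | $\kappa\log(W/x^2)$ |
|---|---|---|---|
| $0.524$ | $0.7735$ | $>0.292$ | $<0.291$ |
| $0.8$ | $67/75$ | $>0.119$ | $<0.094$ |
| $1$ | $1$ | $0$ | $0$ |

Both $w_0(0.524)$ and $w_1(0.524)$ are less than $0.7735$. Also $w_1(0.8)=w_2(0.8)=67/75$ and $w_2(1)=1$.

The function $\varphi(w_1(x))-x$ is convex on $[0.524,0.8]$, and $\varphi(w_2(x))-x$ is convex on $[0.8,1]$. By the table, both are nonpositive at the endpoints. This proves (8) for $x\ge0.524$.

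For $x\le0.524$, put $y=\log\frac{2-x}x$. The inequality $\varphi(w_0(x))\le x$ then reads $\sinh^2(y/2)\ge\kappa y$. It holds at $x=0.524$ by the table. It holds for smaller $x$ because $\sinh^2(y/2)/y$ is increasing in $y$. This proves (8).

**Case 2: $E$ has $k\ge1$ holes.** Put $m=a/b$ and $\ell=P/\sqrt{4\pi b}$. Apply the isoperimetric inequality to each boundary curve, and apply (6) with $r\le\sqrt{b/\pi}$. This gives
$$\ell\ge k+\sqrt{m+k},\qquad m\le2\ell+k-1 .$$
These inequalities imply $m\le\ell^{3/2}$:

- If $\ell\le4$, then $m\le(\ell-1)^2-1=\ell(\ell-2)\le\ell^{3/2}$.
- If $\ell>4$ and $m\le8$, the claim is immediate.
- If $m>8$, then $k\le\ell-3$, so $m\le3\ell-4\le\ell^{3/2}$. The last step is the tangent line inequality at $\ell=4$.

Thus $\ell^2\ge m^{4/3}\ge m(1+\frac13\log m)$. Since $m>1$ and $\kappa<1/3$, this gives (7). ∎

## 4. A Faber–Krahn inequality with the inner radius

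The disc of area $1$ has first Dirichlet eigenvalue $\pi j_0^2$.

**Proposition 4.** *Let $D$ be a domain with $\lambda_1(D)\le\pi j_0^2$, all of whose holes have area at least $1$. Then*
$$|D|\ge1-\kappa\log\big(\pi R(D)^2\big).$$

*Proof.* Put $A=|D|$ and $L=-\log(\pi R(D)^2)$. The Faber–Krahn inequality gives $A\ge1$, so we may assume $L>0$.

Let $u>0$ be the first eigenfunction, and let $E_t=\{u>t\}$. For $0\le t<\max u$ define
$$F(t)=\lambda_1(D)\int_{E_t}u,\qquad s(t)=4\pi\int_0^t\frac{d\tau}{F(\tau)}.$$
At regular values, $F(t)=\int_{\{u=t\}}|\nabla u|$. The function $s$ is increasing and locally bi-Lipschitz. Let $U$ be its inverse, extended by $\max u$ if $s$ is bounded. Put $a(s)=|E_{U(s)}|$. The layer cake and coarea formulas give
$$\int_Du^2=\int_0^\infty a\,d(U^2),\qquad\int_D|\nabla u|^2=\int F\,dt=4\pi\int_0^\infty U'(s)^2\,ds.\tag{9}$$

In Steps 1 and 2, $t\in(0,\max u)$ is a regular value, $s=s(t)$, and $E$ is a component of $E_t$.

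**Step 1: $\pi R(E)^2\le e^{-L-s}$.** This is a form of Grötzsch's lemma. Fix $z\in E$ and let $\eta=g_D(\cdot,z)-g_E(\cdot,z)$, with $g_E$ extended by zero. The function $\eta$ is Lipschitz, vanishes on $\partial D$, and is harmonic in $E$. Moreover $\eta(z)=\log\big(r(D,z)/r(E,z)\big)$.

Let $v=s(\min(u,t))$, which equals the constant $s$ on $E$. Both $\nabla\eta$ and $\nabla v$ integrate to zero against $\nabla g_E$. The reproducing property of $g_D$ and the coarea formula therefore give
$$\int|\nabla\eta|^2=2\pi\eta(z),\qquad\int\nabla\eta\cdot\nabla v=2\pi s,\qquad\int|\nabla v|^2=4\pi s .$$
By Cauchy–Schwarz, $\eta(z)\ge s/2$. This proves the claim.

**Step 2: every hole $O$ of $E$ has area at least $1$.** We argue as in [Bo]. Suppose $O\subset D$. Since $u$ is superharmonic and equals $t$ on $\partial O$, we would have $u\ge t$ in $O$. But $u<t$ just inside $\partial O$, because $t$ is a regular value.

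So $O$ meets $\mathbb C\setminus D$. It then contains a whole component of $\mathbb C\setminus D$, and hence a hole of $D$.

**Step 3: decay of $a(s)$.** Let $P$ be the perimeter of $E_t$. At regular values, Cauchy–Schwarz gives
$$-\frac{d}{dt}|E_t|=\int_{\{u=t\}}|\nabla u|^{-1}\ge\frac{P^2}{F(t)}.$$
Hence $-a'(s)\ge P^2/4\pi$. By Steps 1 and 2, Proposition 3 applies to $E_t$ with $b=e^{-L-s}<1$. Using also $a\log(a/e^{-s})\ge a-e^{-s}$, we get for a.e. $s$
$$-a'\ge(1+\kappa L)a+\kappa a\log\frac a{e^{-s}}\ge qa-\kappa e^{-s},\qquad q:=1+\kappa+\kappa L .$$
Since $a$ is nonincreasing, the singular part of its derivative is nonpositive. Integration gives
$$a(s)\le\beta e^{-s}+(A-\beta)e^{-qs},\qquad\beta:=\frac\kappa{q-1}=\frac1{1+L}.\tag{10}$$
Both coefficients are positive, because $\beta<1\le A$.

**Step 4: comparison with the disc.** For $\sigma>0$ consider the radial function $v_\sigma(z)=U(-\frac2\sigma\log|z|)$, which lies in $W^{1,2}_0(\mathbb D)$. It satisfies
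$$\int v_\sigma^2=\pi\int_0^\infty e^{-\sigma s}\,d(U^2),\qquad\int|\nabla v_\sigma|^2=\frac{4\pi}\sigma\int_0^\infty U'^2\,ds .$$
Since $\lambda_1(\mathbb D)=j_0^2$, equation (9) gives
$$\int_0^\infty e^{-\sigma s}\,d(U^2)\le\frac1{\sigma\pi j_0^2}\int_D|\nabla u|^2\le\frac1\sigma\int_Du^2 .$$
Integrate (10) against $d(U^2)$, and use this bound with $\sigma=1$ and $\sigma=q$. We obtain $1\le\beta+(A-\beta)/q$. Equivalently, $A\ge q-\kappa=1+\kappa L$. ∎

## 5. Proof of Theorem A

**Reduction to smooth sets.** Let $f_1,\dots,f_\nu$ be a $\lambda$-packing in a cube $Q\subset\mathbb R^n$, and let $\lambda'>\lambda$. Approximate each $f_i$ in $W^{1,2}$ by a nonnegative $\phi_i\in C_c^\infty(Q)$. Put $\psi_i=\phi_i-\sum_{l\ne i}\phi_l$. Then $(\psi_i)_+$ approximates $f_i$ in $W^{1,2}$, and $\psi_i+\psi_l\le0$ for $i\ne l$.

Take a small common regular value $t>0$ of the $\psi_i$, and a suitable component $D_i$ of each set $\{\psi_i>t\}$. We obtain smooth connected open sets $D_1,\dots,D_\nu$ with disjoint closures in $Q$ and $\lambda_1(D_i)\le\lambda'$. Since $\lambda'>\lambda$ is arbitrary, it suffices to bound the size of such families. In particular, Faber–Krahn gives $\gamma_n^*\le\gamma_n$.

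**The case $n=2$.** Rescale so that $\lambda'=\pi j_0^2$. Then every $D_i$ has area at least $1$.

Fill in all holes of area less than $1$. This does not increase the eigenvalues, and the closures remain disjoint. Indeed, no such hole of $D_i$ can contain another $D_l$, so the closure of the filled $D_i$ misses $\overline{D_l}$. Being connected and of area at least $1$, it also misses the filled holes of $D_l$.

Let $\bar A=|Q|/\nu$. Propositions 4 and 1, together with (3), give
$$\bar A\ge\frac1\nu\sum_i|D_i|\ge1-\frac\kappa\nu\sum_i\log\big(\pi R(D_i)^2\big)\ge1-\kappa\log\bar A+0.024\,\kappa .$$
Since $\log\bar A\le\bar A-1$,
$$\bar A\ge1+\frac\kappa{1+\kappa}\cdot0.024=1+\frac7{32}\cdot0.024=1.00525 .$$
Finally, $\nu/(c_2|Q|\lambda')=\gamma_2/\bar A$. Hence $\gamma_2^*\le\gamma_2/1.00525=0.68804\ldots$

**The case $n\ge3$.** We use the stability and ball packing argument of [Bo, Do]. Suppose $\gamma_n^*=\gamma_n$. After rescaling, there is a sequence of families as above with $\lambda_1(D_i)\le j_{n/2-1}^2$ and $|Q|/(\nu\omega_n)\to1$.

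Every $D_i$ has volume at least $\omega_n$. So for fixed $\delta>0$, eventually at least $(1-\delta)\nu$ of the sets have volume at most $(1+\delta)\omega_n$.

By [BDV], the deficit $|D|^{2/n}\lambda_1(D)-\omega_n^{2/n}j_{n/2-1}^2$ is at least a dimensional constant times the square of the Fraenkel asymmetry of $D$. Each of these sets therefore satisfies $|D_i\triangle B_i|\le C\sqrt\delta$ for some unit ball $B_i$.

It follows that $|B_i\cap B_l|$ for $i\ne l$, and $|B_i\setminus Q|$, are at most $2C\sqrt\delta$. So the concentric balls of radius $1-\delta'$ are disjoint and lie in $Q$, where $\delta'\to0$ as $\delta\to0$. Periodic repetition gives packings of $\mathbb R^n$ by congruent balls with density arbitrarily close to $1$. This is impossible for $n\ge2$. ∎

## 6. Proof of Theorem C

### Nodal domains form a packing

Let $u$ be an eigenfunction with eigenvalue $\lambda$. It is continuous in $\Omega$, and its nodal domains are open [DFV, §2]. Let $D$ be one of them, say with $u>0$ on $D$.

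For $t>0$, the function $(u-t)_+\mathbf 1_D$ agrees near each point of $\Omega$ with either $(u-t)_+$ or $0$. So it lies in $W^{1,2}(\Omega)$. Letting $t\to0$ shows that $u\mathbf 1_D\in W^{1,2}(\Omega)$, with gradient $\mathbf 1_D\nabla u$.

In the Dirichlet case, choose compactly supported Lipschitz functions $\phi_m\to u$ in $W^{1,2}$. The functions $\min(u\mathbf 1_D,(\phi_m)_+)$ are bounded in $W_0^{1,2}(\Omega)$ and converge to $u\mathbf 1_D$ in $L^2$. Thus $u\mathbf 1_D\in H$ in both cases.

Testing the eigenvalue equation with $u\mathbf 1_D$ gives $\mathcal E(u\mathbf 1_D)=\lambda\|u\mathbf 1_D\|_2^2$. Hence $M(k)\le p(\lambda_k)$.

### Localization of packings

We use quadratic partitions of unity, as Léna does in [Le]. If Lipschitz functions $\chi_j\ge0$ satisfy $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le\Lambda$, the Leibniz rule gives
$$\sum_j\mathcal E(\chi_jf)\le\mathcal E(f)+\Lambda\|f\|_2^2.\tag{11}$$
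So each member $f$ of a $\lambda$-packing can be assigned an index $j$ with $\chi_jf\ne0$ and $\mathcal E(\chi_jf)\le(\lambda+\Lambda)\|\chi_jf\|_2^2$. For each $j$, the functions $\chi_jf$ assigned to $j$ form a $(\lambda+\Lambda)$-packing.

First apply this in $\mathbb R^n$. Use a partition subordinate to the cubes $Tz+(-\sqrt T,T+\sqrt T)^n$, $z\in\mathbb Z^n$, with $\Lambda=C_n/T$. As $\ell\to\infty$, the number of these cubes meeting $B_\ell=B_\ell(0)$ is $(1+o(1))\omega_n\ell^n/T^n$. Letting $\ell\to\infty$ and then $T\to\infty$ gives
$$\limsup_{\ell\to\infty}\frac{p(B_\ell,1)}{c_n\omega_n\ell^n}\le\gamma_n^*.\tag{12}$$

### Small balls in $X$

We use the following results of Ambrosio and Honda [AH]. Suppose pointed $\mathrm{RCD}(K,N)$ spaces $(X_i,x_i)$ converge to $\mathbb R^n$ with a multiple of Lebesgue measure, and let $\ell>0$.

- Each Dirichlet eigenvalue of $B_\ell(x_i)$ converges to the corresponding eigenvalue of $B_\ell$.
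- Every sequence $f_i\in W_0^{1,2}(B_\ell(x_i))$ with bounded norms has a subsequence converging $L^2$-strongly to some $f\in W_0^{1,2}(B_\ell)$, with $\mathcal E(f)\le\liminf\mathcal E(f_i)$.

Their hypothesis on the limit ball holds for every Euclidean ball. Strong $L^2$ convergence preserves nonnegativity and inner products. Nonnegative orthogonal functions have product zero a.e., so normalized packings converge to packings of the same size. Therefore
$$\limsup_i p(B_\ell(x_i),1)\le p(B_\ell,1).\tag{13}$$

Fix $\varepsilon>0$ and $0<\eta<1-\gamma_n^*$. Put $\mu=(1+\varepsilon)\lambda$ and $r=\mu^{-1/2}$. Choose $w>0$ with $(\pi/2w)^2\le\varepsilon/(1+\varepsilon)$.

Let $\mathcal N^<$ count the eigenvalues strictly below a given level. By (12) and Weyl's law for Euclidean balls, there is $\ell_0>w+1$ such that for all $\ell\ge\ell_0$,
$$\mathcal N^<(B_{\ell-w-1},1)-p(B_\ell,1)\ge(1-\gamma_n^*-\eta)\,c_n\omega_n\ell^n.\tag{14}$$

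Let $G\subset\Omega$ be a compact set on which both limits in (1) are uniform and $\vartheta$ is continuous. By the theorems of Egorov and Lusin, the supremum of $\int_G\vartheta^{-1}d\mathfrak m$ over such sets is $V(\Omega)$.

For each fixed $\ell\ge\ell_0$, all sufficiently small $r$ and all $x\in G$,
$$\mathcal N(B_{(\ell-w-1)r}(x),\mu)-p(B_{\ell r}(x),\mu)\ge(1-\gamma_n^*-\eta)\,c_n\omega_n\ell^n.\tag{15}$$
Otherwise (15) would fail along some $x_i\in G$ and $r_i\to0$. The corresponding rescaled spaces converge to $\mathbb R^n$, by uniformity on $G$. This contradicts (13), (14) and the convergence of eigenvalues.

### Covering most of $G$

Fix an integer $q\ge2$. We choose balls centred in $G$ in $q$ generations, with radii $\ell_0q^ir$ for $i=q-1,\dots,0$. In each generation take a maximal disjoint family of balls that are also disjoint from all earlier ones. Call the chosen balls $B^j=B_{t_j}(x_j)$, $j\ge1$. For small $r$ they lie in $\Omega$.

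Some generation, of radius $t$ say, has total measure at most $\mathfrak m(\Omega)/q$. Let $y\in G$ be uncovered. By maximality, $B_t(y)$ meets a ball of that generation or of an earlier one. So $y$ lies in the double of a ball of that generation, or in a shell $B_{(1+1/q)t_j}(x_j)\setminus B^j$. By the uniform volume asymptotics on $G$, as $r\to0$,
$$\mathfrak m\Big(G\setminus\bigcup_jB^j\Big)\le\Big(\frac{2^n}q+\Big(1+\frac1q\Big)^n-1+o(1)\Big)\mathfrak m(\Omega).$$
Since $\vartheta$ is positive and continuous on the compact set $G$,
$$\sum_j\omega_nt_j^n=(1+o(1))\sum_j\frac{\mathfrak m(B^j)}{\vartheta(x_j)}\ge\int_G\vartheta^{-1}d\mathfrak m-\frac{C}q-o(1),\tag{16}$$
where $C$ is independent of $q$ and $r$.

### The exchange argument

The idea is to replace the part of a packing inside the balls by Dirichlet eigenfunctions of slightly smaller balls. The rest of the packing never has to be estimated.

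Define
$$\theta_j=\frac\pi2\min\Big\{1,\frac{(t_j-r-\mathsf d(\cdot,x_j))_+}{wr}\Big\},\qquad\chi_j=\sin\theta_j,\qquad\chi_0=\cos\Big(\sum_j\theta_j\Big).$$
These functions form a quadratic partition of unity with $\Lambda=(\pi/2w)^2\mu\le\varepsilon\lambda$. For $j\ge1$, the function $\chi_j$ is compactly supported in $B^j$. The function $\chi_0$ vanishes on each ball $\tilde B^j=B_{t_j-(w+1)r}(x_j)$.

Localize a largest $\lambda$-packing of $H$, and let $p_0$ be the number of its members assigned to the index $0$. Then
$$p(\lambda)\le p_0+\sum_jp(B^j,\mu).$$

Now take these $p_0$ functions $\chi_0f$, together with orthonormal Dirichlet eigenfunctions of the balls $\tilde B^j$ with eigenvalues at most $\mu$. They all lie in $H$ and have Rayleigh quotient at most $\mu$. They are orthogonal both in $L^2$ and for $\mathcal E$. By the min–max principle,
$$\mathcal N(\mu)\ge p_0+\sum_j\mathcal N(\tilde B^j,\mu).$$

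Subtracting the two inequalities eliminates $p_0$. Only $q$ values of $t_j/r$ occur, so (15) applies to all the balls once $r$ is small. Hence
$$\mathcal N(\mu)-p(\lambda)\ge(1-\gamma_n^*-\eta)\,c_n\,\mu^{n/2}\sum_j\omega_nt_j^n .$$
Insert (16), divide by $\lambda^{n/2}$, and let $\lambda\to\infty$. Then let $q\to\infty$, take the supremum over $G$, and let $\eta\to0$. This proves (2). ∎

## 7. Proof of Theorem B

**Case 2.** Insert Weyl's law into (2) and let $\varepsilon\to0$. This gives
$$\limsup_{\lambda\to\infty}\frac{p(\lambda)}{\lambda^{n/2}}\le\gamma_n^*\,c_nV(\Omega).\tag{17}$$
Weyl's law also gives $k\sim c_nV(\Omega)\lambda_k^{n/2}$. Since $M(k)\le p(\lambda_k)$, the claim follows.

**Case 1.** By Case 2 it suffices to verify Weyl's law. For Dirichlet conditions on bounded open sets it is known [AHT, ZZ]; see [DFV, §2]. We deduce it for Neumann conditions on a uniform domain $\Omega$.

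Write $\mathcal N_{\rm D}\le\mathcal N_{\rm N}$ for the two counting functions. If $\partial\Omega=\emptyset$ they coincide, so assume $\partial\Omega\neq\emptyset$. Give $Y=\overline\Omega$ the restricted distance and measure. By [DFV, §3]:

- $\mathfrak m(\partial\Omega)=0$ and $W^{1,2}(Y)=W^{1,2}(\Omega)$;
- balls of radius $r\le1$ in $Y$ have measure at least $cr^n$;
- $Y$ is doubling and supports a weak $(1,1)$-Poincaré inequality.

By [HK], $Y$ then also supports a weak $(2,2)$-Poincaré inequality.

For $\delta>0$ let $S_\delta=\{y\in Y:\mathsf d(y,\partial\Omega)\le\delta\}$. Choose nonnegative Lipschitz functions with $\chi_0^2+\chi_1^2=1$, such that $\chi_0=0$ outside $S_\delta$ and $\chi_1=0$ on $S_{\delta/2}$. Let $\Lambda$ be the constant in (11), and take $\lambda>\Lambda$ large.

Cover $S_\delta$ by the balls of $Y$ of radius $r=c'\lambda^{-1/2}$ centred at a maximal $r$-separated subset of $S_\delta$. Their number $J$ is at most $C\,\mathfrak m(S_{2\delta})\lambda^{n/2}$. We fix $c'$ small, depending only on $Y$, so that $C$ is independent of $\delta$ and $\lambda$. The Poincaré inequality and bounded overlap then give
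$$\mathcal E(\chi_0f)\ge2\lambda\|\chi_0f\|_2^2$$
whenever $\chi_0f$ has mean zero on each of these balls.

Suppose also that $\chi_1f\in W_0^{1,2}(\Omega)$ is orthogonal to all Dirichlet eigenfunctions with eigenvalue at most $\lambda+\Lambda$. If $f\ne0$, then
$$\mathcal E(\chi_0f)+\mathcal E(\chi_1f)>(\lambda+\Lambda)\|f\|_2^2,$$
and so $\mathcal E(f)>\lambda\|f\|_2^2$ by (11). Counting the linear conditions imposed on $f$, we get
$$\mathcal N_{\rm N}(\lambda)\le\mathcal N_{\rm D}(\lambda+\Lambda)+C\,\mathfrak m(S_{2\delta})\,\lambda^{n/2}.$$
Since $\mathfrak m(S_{2\delta})\to\mathfrak m(\partial\Omega)=0$ as $\delta\to0$, the Neumann Weyl law follows.

**Case 3.** Lipschitz domains are uniform, so (17) holds for $H=W^{1,2}(\Omega)$. Let $u$ be a Robin eigenfunction with eigenvalue $\lambda_k$. By [GHLS, §2], every nodal domain $D$ of $u$ satisfies
$$\int_D|\nabla u|^2\le(1+o(1))\lambda_k\int_Du^2,$$
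uniformly in $u$ and $D$ as $k\to\infty$. As in Section 6, $|u|\mathbf 1_D\in W^{1,2}(\Omega)$. Hence $M(k)\le p((1+o(1))\lambda_k)$. The Robin eigenvalues satisfy $k\sim c_n|\Omega|\lambda_k^{n/2}$ (see [GHLS, §3]), so (17) gives the claim. ∎
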